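\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\A}{{\mathbb{A}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\Pa}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Eh}{{\mathcal E}}
\newcommand{\Fh}{{\mathcal F}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\odelta}{\overline{\delta}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rem}{\noindent {\bf Remark}}{\medskip}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

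\begin{document}
\title{Strong semistability and polynomial dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Mi}, Problem 5.4, Miyaoka asked whether a semistable vector bundle on a curve in characteristic zero has strongly semistable reduction at a dense set of primes. Here a bundle is called strongly semistable if all its Frobenius pullbacks are semistable. In a family this is a countable intersection of open conditions, and over a countable field such an intersection need not contain a closed point. The counterpart of Miyaoka's problem in equal characteristic is therefore the following question:
\begin{quote}
Consider a family of vector bundles on smooth projective curves, parametrized by a variety over $\oF_p$. If the generic member is strongly semistable, is there a strongly semistable member over $\oF_p$?
\end{quote}
For $p = 2$ and $p = 3$ the answer is negative, by Monsky's computations of Hilbert--Kunz multiplicities of plane quartics \cite{Mo1}, \cite{Mo2}. The example for $p=2$ underlies the theorem of Brenner and Monsky that tight closure does not commute with localization \cite{Br-Mo}. It also underlies Langer's example of a line bundle which is nef on the generic fibre of a family and on no closed fibre \cite{La1}. In Monsky's examples the curve moves, and the bundle is destabilized when the modulus of the curve is algebraic. Brenner and St\"abler \cite{Br-St} constructed generically strongly semistable families in every characteristic, also on a fixed curve, in which some semistable member is not strongly semistable. To our knowledge, no counterexample to the question has been recorded for $p \ge 5$, and none on a fixed curve in any characteristic.

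In this paper we answer the question negatively for every $p$, and we do so on a fixed curve. We construct a curve $X$ over $\oF_p$ and a bundle $\Eh$ of rank two on $X \times \A^1$ such that
\begin{equation} \label{eq:i1}
\Eh_t \mbox{ is strongly semistable} \iff t \mbox{ is transcendental over } \F_p \; .
\end{equation}
This is an instance of a much more general phenomenon. Let $g : Y \to Y$ be an arbitrary endomorphism of an affine variety over $\oF_p$, and let $f$ be a regular function on $Y$. We show that there are a curve $X$ over $\oF_p$ and a bundle $\Eh$ of rank four on $X \times Y$ such that for all geometric points $a$ of $Y$
\begin{equation} \label{eq:i2}
\Eh_a \mbox{ is strongly semistable} \iff f (g^k (a)) \neq 0 \mbox{ for all } k \ge 0 \; .
\end{equation}
Moreover, up to a constant factor and a bounded error, the number of Frobenius pullbacks needed to destabilize $\Eh_a$ is the time at which the orbit of $a$ first meets the zero set of $f$.

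In section 2 we attach a bundle on a cyclic cover of $\Pa^1$ to a weighted configuration of subspaces of a vector space. Frobenius multiplies the weights by $p$, and two large weights can be reduced at the cost of moving the subspaces. This already gives an explicit counterexample with a moving curve for every $p$.

In section 3 we choose the weights so that Frobenius runs through a prescribed periodic sequence of such moves. The bundle is strongly semistable precisely if this process never stops. We then find sequences of moves which change only one of the subspaces.

In section 4 we use them to prove (\ref{eq:i1}) and (\ref{eq:i2}), see Theorems \ref{t:ranktwo} and \ref{t:universal}. If larger ranks are allowed and $p \ge 5$, one can take for $X$ any hyperelliptic curve over $\oF_p$.

The last section contains applications to nef line bundles and to Hilbert--Kunz multiplicities of ideals in a fixed ring of dimension two.

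Several ingredients come from earlier work. The bundles of section 2 are parabolic bundles on $\Pa^1$ in the sense of \cite{Me-Se}, regarded as bundles on a ramified cover as in \cite{Bi}, and our moves are elementary transformations. That the $p$-adic digits of exponents govern the behaviour under Frobenius is the idea behind the $p$-fractals of Monsky and Teixeira \cite{Mo-Te}. The example with a moving curve, Theorem \ref{t:four}, is close to Monsky's study of the surfaces $z^D = p_4 (x,y)$ in \cite{Mo2}. For $p = 3$ its curves are his quartics, and it may be possible to extract it from his computations for other $p$ as well. The evaluation of polynomials by commutators of elementary matrices is the device of Ben-Or and Cleve \cite{Be-Cl}.

Our curves depend on $p$, and we do not settle Miyaoka's original problem in mixed characteristic. For recent results on reduction modulo $p$ we refer to \cite{La2}.

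\section{Bundles attached to configurations of subspaces}

Throughout, $K$ is an algebraically closed field containing $\oF_p$. Curves are smooth, connected and projective, and $F$ denotes the absolute Frobenius. If $\Eh$ is a bundle on $X \times Y$ for a curve $X$ and a variety $Y$ over $\oF_p$, we write $\Eh_a$ for the bundle on $X_K$ induced by a point $a \in Y (K)$.

For a bundle $E$ of rank $r$ on a curve over $K$ put $\delta (E) = \mu_{\max} (E) - \mu (E)$. This number does not change if $E$ is tensored with a line bundle. It is zero if $E$ is semistable, and at least $r^{-2}$ otherwise. Since $\delta (F^* E) \ge p \, \delta (E)$, the sequence $p^{-e} \delta (F^{e*} E)$ is non-decreasing. We denote its supremum by $\odelta (E)$. Let $e (E)$ be the smallest $e \ge 0$ for which $F^{e*} E$ is not semistable, with $e (E) = \infty$ if there is none. Then
\begin{equation} \label{eq:delta}
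\odelta (F^* E) = p \, \odelta (E) \quad \mbox{and} \quad \odelta (E) \ge r^{-2} p^{-e (E)} \; ,
\end{equation}
and $E$ is strongly semistable if and only if $\odelta (E) = 0$.

Let $x_1 , \ldots , x_n$ be distinct elements of $K$ and let $N \ge 1$ be prime to $p$. Consider the curve $X$ with affine equation
\begin{equation} \label{eq:curve}
y^N = (x - x_1) \cdots (x - x_n) \; .
\end{equation}
There is a unique point $P_{\nu}$ of $X$ above $x_{\nu}$. At this point $y$ is a uniformizer and $x - x_{\nu}$ vanishes to order $N$. We write $\Oh_{\nu}$ for the local ring at $P_{\nu}$.

Fix $m \ge 1$ and put $V = K^{2m}$. A {\em configuration} is a tuple $U = (U_1 , \ldots , U_n)$ of $m$-dimensional subspaces of $V$. For a power $q$ of $p$, we obtain $U^{(q)}$ from $U$ by raising the coordinates of all vectors to the $q$-th power. A {\em weight} is a tuple $w = (w_1 , \ldots , w_n)$ of non-negative elements of $\frac{1}{N} \Z$.

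\begin{defn} \label{t:bundle}
The bundle $E (U,w)$ is the subsheaf of $V \otimes \Oh_X$ which agrees with $V \otimes \Oh_X$ outside $P_1 , \ldots , P_n$ and whose stalk at $P_{\nu}$ is
\[
U_{\nu} \Oh_{\nu} + y^{N w_{\nu}} V \Oh_{\nu} \; .
\]
\end{defn}

The definition also makes sense if the $U_{\nu}$ are subbundles of $\Oh^{2m}_Y$ on a variety $Y$. Choosing complements to the $U_{\nu}$ locally on $Y$, one sees that it then gives a vector bundle on $X \times Y$ whose formation commutes with base change.

\begin{lemma} \label{t:basic}
i) We have $F^* E (U,w) = E (U^{(p)} , pw)$.\\
ii) The determinant of $E (U,w)$ is $\Oh_X (- m \sum N w_{\nu} P_{\nu})$, and
\[
\odelta (E (U,w)) \le \frac{N}{2} \sum_{\nu} w_{\nu} \; .
\]
iii) If $U_i \cap U_j \neq 0$ and $w_i + w_j > \sum_{\nu \neq i,j} w_{\nu}$ for some $i \neq j$, then $E (U,w)$ is not semistable.
\end{lemma}

\begin{proof}
i) Since $F$ is flat, $F^* E (U,w)$ is a subsheaf of $F^* \Oh^{2m}_X = \Oh^{2m}_X$. Local generators for it are obtained by raising the coordinates of local generators of $E (U,w)$ to the $p$-th power.\\[0.2cm]
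ii) The formula for the determinant is clear from the definition. Hence the slope of $E (U,w)$ is $- \frac{N}{2} \sum w_{\nu}$. All Frobenius pullbacks of $E (U,w)$ are subsheaves of a trivial bundle, so they satisfy $\mu_{\max} \le 0$. This gives the inequality.\\[0.2cm]
iii) A non-zero vector in $U_i \cap U_j$ defines an injection of the line bundle $\Oh_X (- \sum_{\nu \neq i,j} N w_{\nu} P_{\nu})$ into $E (U,w)$. The degree of this line bundle exceeds the slope of $E (U,w)$ by $\frac{N}{2} (w_i + w_j - \sum_{\nu \neq i,j} w_{\nu})$.
\end{proof}

If $V = W \oplus W'$ and $c \in K^*$, we denote by $\gamma (W , W' ; c)$ the automorphism of $V$ which is multiplication by $c$ on $W$ and the identity on $W'$. For distinct indices $i , j , \nu$ we put
\[
c_{ij\nu} = \frac{x_{\nu} - x_i}{x_{\nu} - x_j} \; .
\]

\begin{prop} \label{t:gauge}
Assume that $V = U_i \oplus U_j$. Let $w'$ be a weight with all $w'_{\nu} \le 1$, let $\varepsilon_i , \varepsilon_j \in \{ 1 , -1 \}$, and define a weight $v$ by
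\[
v_i = 1 + \varepsilon_i w'_i \; , \quad v_j = 1 + \varepsilon_j w'_j \; , \quad v_{\nu} = w'_{\nu} \quad \mbox{for } \nu \neq i,j \; .
\]
Define a configuration $U'$ by $U'_{\nu} = \gamma (U_i , U_j ; c_{ij\nu}) \, U_{\nu}$ for $\nu \neq i,j$ and
\[
U'_i = \begin{cases} U_i & \mbox{if } \varepsilon_i = 1 \\ U_j & \mbox{if } \varepsilon_i = -1 \end{cases}
\qquad \qquad
U'_j = \begin{cases} U_j & \mbox{if } \varepsilon_j = 1 \\ U_i & \mbox{if } \varepsilon_j = -1 \; . \end{cases}
\]
Then $E (U,v) \simeq E (U' , w') \otimes L$ for a line bundle $L$ on $X$.
\end{prop}

\begin{proof}
The function $\varphi = (x - x_i) / (x - x_j)$ has divisor $N P_i - N P_j$. Let $\theta$ be the automorphism of $V \otimes K (X)$ which is multiplication by $\varphi$ on $U_i \otimes K (X)$ and the identity on $U_j \otimes K (X)$. It suffices to show that the stalks of $\theta (E (U,v))$ and $E (U',w')$ agree outside $P_i$ and $P_j$, and that they differ by a power of $y$ at these two points.

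Outside $P_i$ and $P_j$ the function $\varphi$ is a unit, so $\theta$ preserves $V \otimes \Oh_X$ there. At $P_{\nu}$ for $\nu \neq i,j$ we have $\varphi \equiv c_{ij\nu} \bmod y^N$, and hence $\theta \equiv \gamma (U_i , U_j ; c_{ij\nu}) \bmod y^N$. As $N w'_{\nu} \le N$, it follows that
\[
\theta \big( U_{\nu} \Oh_{\nu} + y^{N w'_{\nu}} V \Oh_{\nu} \big) = U'_{\nu} \Oh_{\nu} + y^{N w'_{\nu}} V \Oh_{\nu} \; .
\]
The stalk of $E (U,v)$ at $P_i$ is $U_i \Oh_i \oplus y^{N v_i} U_j \Oh_i$. Its image under $\theta$ is
\[
y^N \big( U_i \Oh_i \oplus y^{\varepsilon_i N w'_i} U_j \Oh_i \big) \; .
\]
This is the stalk of $E (U',w')$ multiplied by $y^N$ if $\varepsilon_i = 1$, and by $y^{N - N w'_i}$ if $\varepsilon_i = -1$. Similarly, the stalk $y^{N v_j} U_i \Oh_j \oplus U_j \Oh_j$ at $P_j$ is mapped to
\[
y^{\varepsilon_j N w'_j} U_i \Oh_j \oplus U_j \Oh_j \; .
\]
This is the stalk of $E (U',w')$ if $\varepsilon_j = 1$, and $y^{- N w'_j}$ times that stalk if $\varepsilon_j = -1$.
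\end{proof}

Write $V = K^m \oplus K^m$. For an $m \times m$ matrix $A$, in particular for a scalar, we set
\[
\Gamma (A) = \{ (Az , z) \mid z \in K^m \} \quad \mbox{and} \quad \Gamma (\infty) = K^m \oplus 0 \; .
\]
Every $\Gamma (A)$ is a complement of $\Gamma (\infty)$. For $m = 1$ this identifies the lines in $V$ with $\Pa^1 (K)$. We normalize the cross-ratio by
\[
[u_1 , u_2 , u_3 , u_4] = \frac{(u_3 - u_2) (u_4 - u_1)}{(u_3 - u_1) (u_4 - u_2)} \; , \quad \mbox{so that} \quad [\infty , 0 , u_3 , u_4] = \frac{u_3}{u_4} \; .
\]

\begin{theorem} \label{t:four}
Let $X$ be the curve $y^{p+1} = (x - x_1) \cdots (x - x_4)$, and let $E \subset \Oh^2_X$ be the sheaf of sections whose value at $P_{\nu}$ lies in the line $\Gamma (x_{\nu})$ for $\nu = 1 , \ldots , 4$. Put $\lambda = [x_1 , x_2 , x_3 , x_4]$. If $\lambda$ is transcendental over $\F_p$, then $E$ is strongly semistable. If $\lambda$ has degree $s$ over $\F_p$, then $F^{s*} E$ is not semistable.
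\end{theorem}

\begin{proof}
Here $m = 1$ and $N = p+1$. Put $w = \frac{1}{N} (1,1,1,1)$, so that $p w_{\nu} = 1 - w_{\nu}$. Let $U$ be any configuration of four distinct lines and let $\rho$ be its cross-ratio. Then $F^* E (U,w) = E (U^{(p)} , pw)$, and $U^{(p)}$ has cross-ratio $\rho^p$.

Apply Proposition \ref{t:gauge} with $(i,j) = (1,2)$ and $\varepsilon_1 = \varepsilon_2 = -1$. Up to a twist by a line bundle we obtain $E (U',w')$ with $w' = \frac{1}{N} (1,1,p,p)$. The lines $U'_3$ and $U'_4$ differ from $U'_1$ and $U'_2$. Since $c_{123} / c_{124} = \lambda^{-1}$ and the first two lines have been interchanged, the cross-ratio of $U'$ is $\lambda / \rho^p$.

If $\rho^p = \lambda$, then $U'_3 = U'_4$, and $F^* E (U,w)$ is not semistable by Lemma \ref{t:basic}, iii). If $\rho^p \neq \lambda$, we apply the proposition again, with $(i,j) = (3,4)$ and $\varepsilon_3 = \varepsilon_4 = -1$. The cross-ratio is invariant under the permutation $(13)(24)$. Hence the same computation shows that $F^* E (U,w)$ is a twist of $E (U'' , w)$, where $U''$ consists of four distinct lines with cross-ratio $\lambda / (\lambda / \rho^p) = \rho^p$.

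The bundle $E$ is of the form $E (U,w)$ with $\rho = \lambda$. If $\lambda$ has degree $s$, the first case occurs at the $s$-th step. If $\lambda$ is transcendental, it never occurs. Then $p^e \, \odelta (E) \le 2$ for all $e$ by Lemma \ref{t:basic}, ii), and so $\odelta (E) = 0$.
\end{proof}

Fixing $x_1 , x_2 , x_3 \in \oF_p$ and letting $x_4$ vary, we get a negative answer to the question of the introduction for every $p$. From now on all $x_{\nu}$ will lie in a finite field.

\section{Frobenius pullbacks and programs}

Let $n \ge 4$. Choose pairwise coprime integers $d_1 , \ldots , d_n > 1$ and put
\[
d = d_1 \cdots d_n \quad \mbox{and} \quad q = p^d \; .
\]
For every $\nu$ we fix an element $x_{\nu} \in \F_q$ of degree $d_{\nu}$ over $\F_p$. The $x_{\nu}$ are distinct, so $q \ge n$.

\begin{defn} \label{t:program}
For $i \neq j$ the {\em moves} $T_{ij}$ and $R_{ij}$ are the following partially defined maps from configurations to configurations. Both are defined at $U$ if and only if $V = U_i \oplus U_j$. Both fix $U_i$ and replace $U_{\nu}$ by $\gamma (U_i , U_j ; c_{ij\nu}) \, U_{\nu}$ for $\nu \neq i,j$. The move $T_{ij}$ fixes $U_j$, whereas $R_{ij}$ replaces $U_j$ by $U_i$.

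A {\em program} of length $\ell$ is a sequence $\Pi = (M_1 , \ldots , M_{\ell})$ of moves. It acts as the partially defined map $M_{\ell} \circ \cdots \circ M_1$. Its {\em running time} at $U$ is
\[
k (U) = \sup \, \{ k \ge 0 \mid \Pi^k \mbox{ is defined at } U \} \; .
\]
\end{defn}

Note that moves and programs do not involve $N$. Since the $c_{ij\nu}$ lie in $\F_q$, a move $M$ is defined at $U^{(q)}$ if and only if it is defined at $U$, and then $M (U^{(q)}) = M (U)^{(q)}$.

\begin{theorem} \label{t:run}
Let $\Pi$ be a program of length $\ell \ge 1$, and let $X$ be the curve (\ref{eq:curve}) for $N = q^{2 \ell} - 1$. There is a weight $w$, depending only on $\Pi$, such that for every $K$ and every configuration $U$ the bundle $E = E (U,w)$ is strongly semistable if and only if $k (U) = \infty$. If $k = k (U)$ is finite, then $\odelta (E) \le N p^{- d \ell k}$ and
\[
d \ell k - \log_p (4 m^2 N) \le e (E) \le d \ell (k + 1) \; .
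\]
\end{theorem}

\begin{proof}
To a move $M$ with indices $i,j$ we attach the map $h_M : [0,1]^n \to [0 , 2/q]^n$ which sends $w'$ to the tuple $w$ given by
\[
q w_i = 1 + w'_i \; , \quad q w_j = 1 + \varepsilon w'_j \; , \quad q w_{\nu} = w'_{\nu} \quad \mbox{for } \nu \neq i,j \; .
\]
Here $\varepsilon = 1$ for $M = T_{ij}$ and $\varepsilon = -1$ for $M = R_{ij}$. On each coordinate, $h_{M_1} \circ \cdots \circ h_{M_{\ell}}$ is a self-map of $[0,1]$ of the form $z \mapsto (b \pm z) / q^{\ell}$ with $b \in \Z$. Hence it has a fixed point $w$, whose coordinates $b / (q^{\ell} \mp 1)$ lie in $\frac{1}{N} \Z$.

Extend $M_1 , \ldots , M_{\ell}$ periodically to a sequence $(M_s)_{s \ge 1}$. There is a sequence $(w^{(s)})_{s \ge 0}$ in $[0 , 2/q]^n$ of period $\ell$ with
\[
w^{(0)} = w \quad \mbox{and} \quad w^{(s-1)} = h_{M_s} (w^{(s)}) \; .
\]
Since $w^{(s)}_{\nu} \equiv \pm q w^{(s-1)}_{\nu} \bmod \Z$, all $w^{(s)}$ are weights.

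Put $\Phi = F^d$, and let $i,j$ be the indices of $M_s$. For any configuration $W$, Lemma \ref{t:basic}, i) gives
\[
\Phi^* E (W , w^{(s-1)}) = E (W^{(q)} , v) \quad \mbox{with} \quad v = q w^{(s-1)} \; .
\]
If $M_s$ is defined at $W$, then by Proposition \ref{t:gauge} this bundle is a twist of $E (M_s (W)^{(q)} , w^{(s)})$. If $M_s$ is not defined at $W$, then $W^{(q)}_i \cap W^{(q)}_j \neq 0$. We have
\[
v_i + v_j - \sum_{\nu \neq i,j} v_{\nu} \ge 2 - \frac{2}{q} - \frac{2 (n-2)}{q} > 0 \; ,
\]
because $q \ge n$. So in this case the bundle is not semistable, by Lemma \ref{t:basic}, iii).

Now assume that $M_s \circ \cdots \circ M_1$ is defined at $U$, with value $U'$. By induction, $\Phi^{s*} E$ is a twist of $E (U'^{(q^s)} , w^{(s)})$. From (\ref{eq:delta}) and Lemma \ref{t:basic}, ii) we get
\[
q^s \, \odelta (E) \le \frac{N}{2} \cdot \frac{2n}{q} \le N \; .
\]
If $k (U) = \infty$, this holds for all $s$, and hence $\odelta (E) = 0$. If $k = k (U)$ is finite, it holds for $s = \ell k$. This gives the bound for $\odelta (E)$, and by (\ref{eq:delta}) also the lower bound for $e (E)$. Finally, the first move which is not defined then has an index $s \le \ell (k+1)$, and for this $s$ the bundle $\Phi^{s*} E$ is not semistable.
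\end{proof}

It remains to write useful programs. A single move changes almost all entries of a configuration. The choice of the $x_{\nu}$ allows us to single out one of them.

If $W'$ and $W''$ are complements of a subspace $W$ of $V$, we denote by $\tau (W ; W' , W'')$ the unique automorphism of $V$ which induces the identity on $W$ and on $V / W$ and maps $W'$ to $W''$.

\begin{lemma} \label{t:shear}
i) The program $T^{q-1}_{ij}$ is defined at $U$ if and only if $V = U_i \oplus U_j$, and then it fixes $U$.\\
ii) If $V = U_i \oplus U_j$, the program $R_{ij} \circ T^{q-2}_{ij}$ is defined at $U$. It replaces $U_j$ by $U_i$ and fixes all other entries.\\
iii) Let $i , j , j' , \nu$ be distinct indices. There is a program which is defined at all $U$ for which $U_j$ and $U_{j'}$ are complements of $U_i$, which replaces $U_{\nu}$ by $\tau (U_i ; U_j , U_{j'}) \, U_{\nu}$, and which fixes all other entries.
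\end{lemma}

\begin{proof}
The move $T_{ij}$ fixes $U_i$ and $U_j$, and $c^{q-1}_{ij\nu} = 1$ for all $\nu \neq i,j$. This proves i) and ii).

For iii) put $q' = p^{d / d_{\nu}}$. The field $\F_{q'}$ contains $x_{\mu}$ for all $\mu \neq \nu$, but it does not contain $x_{\nu}$. Hence $c_{ij\mu} \in \F^*_{q'}$ for $\mu \neq i , j , \nu$. On the other hand $c = c_{ij\nu}$ does not lie in $\F_{q'}$, since $x_{\nu} = (c x_j - x_i) / (c - 1)$. Therefore $T^{q'-1}_{ij}$ changes only the entry $U_{\nu}$, and it applies to it the map
\[
\gamma = \gamma (U_i , U_j ; \kappa) \; , \quad \mbox{where} \quad \kappa = c^{q'-1} \neq 1 \; .
\]
In the same way $T^{q'-1}_{ij'}$ changes only $U_{\nu}$, by $\gamma' = \gamma (U_i , U_{j'} ; \kappa')$ for some $\kappa' \neq 1$ in $\F^*_q$.

Write $U_{j'}$ as the graph of a linear map $A : U_j \to U_i$. With respect to the decomposition $V = U_i \oplus U_j$, the rule
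\[
(z \mapsto \alpha z + \beta) \longmapsto \begin{pmatrix} \alpha & \beta A \\ 0 & 1 \end{pmatrix}
\]
defines a homomorphism from the affine group of the line over $\F_q$ to $\GL (V)$. It sends the three maps
\[
\sigma (z) = \kappa z \; , \quad \sigma' (z) = \kappa' z + 1 - \kappa' \; , \quad z \mapsto z + 1
\]
to $\gamma$, $\gamma'$ and $\tau (U_i ; U_j , U_{j'})$, respectively. These affine maps do not depend on $U$. So it suffices to write $z \mapsto z + 1$ as a word in $\sigma$ and $\sigma'$. Inverses are allowed, because the affine group is finite.

Consider the set of all $\beta$ for which $z \mapsto z + \beta$ lies in the group generated by $\sigma$ and $\sigma'$. It is an additive subgroup of the finite field $\F_p [\kappa , \kappa']$. Conjugating by $\sigma$ and $\sigma'$, we see that it is stable under multiplication by $\kappa$ and $\kappa'$. Hence it is an ideal. The maps $\sigma$ and $\sigma'$ have the unique fixed points $0$ and $1$, so they do not commute, and their commutator is a non-trivial translation. Thus the ideal is non-zero and contains $1$.
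\end{proof}

In part iii) there is no condition on $U_{\nu}$. Programs of this kind with the same index $\nu$ can therefore be composed freely. Since $\tau (W ; W' , W'')^p = 1$, their inverses are also given by programs.

\section{Families of bundles on a fixed curve}

\begin{theorem} \label{t:ranktwo}
For every prime $p$ there are a curve $X$ over $\oF_p$ and a vector bundle $\Eh$ of rank two on $X \times \A^1$, whose determinant is pulled back from $X$, with the following properties.\\
i) For every $K$ and every $t \in K$, the bundle $\Eh_t$ is strongly semistable if and only if $t$ is transcendental over $\F_p$.\\
ii) There are constants $c , C > 0$ such that for all $\zeta \in \oF^*_p$ with $\zeta^2 \neq 1$ and for $t = \zeta + \zeta^{-1}$ we have
\[
| e (\Eh_t) - c \cdot \ord (\zeta^2) | \le C \quad \mbox{and} \quad \odelta (\Eh_t) \le C p^{- c \cdot \ord (\zeta^2)} \; .
\]
\end{theorem}

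\begin{proof}
Take $m = 1$ and $n = 5$. For $t \in K$ and a line $Z$ in $K^2$ consider the configuration
\[
U (t , Z) = (\Gamma (\infty) , \Gamma (0) , \Gamma (1) , \Gamma (t) , Z) \; .
\]
We apply Lemma \ref{t:shear}, iii) with $\nu = 5$ and with $(i,j,j')$ equal to $(1,2,3)$, $(2,1,3)$ and $(1,2,4)$. This gives programs which are defined at all $U (t,Z)$ and act on $Z$ by the matrices
\[
\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \; , \quad \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix} \; , \quad \begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix} \; .
\]
The first two matrices generate $\SL_2 (\F_p)$. Hence there is a program, independent of $t$ and $Z$, which maps $U (t,Z)$ to $U (t , A (t) Z)$, where
\[
A (t) = \begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix} \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} = \begin{pmatrix} t & -1 \\ 1 & 0 \end{pmatrix} \; .
\]
Let $\Pi$ be this program followed by $T^{q-1}_{15}$. By Lemma \ref{t:shear}, i) it is defined at $U (t,Z)$ if and only if $A (t) Z \neq \Gamma (\infty)$, and then its value is $U (t , A (t) Z)$. Take $X$ and $w$ as in Theorem \ref{t:run}, and let $\Eh$ be the family with
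\[
\Eh_t = E (U (t , \Gamma (\infty)) , w) \; .
\]
As in Lemma \ref{t:basic}, ii) its determinant is the pullback of $\Oh_X (- \sum N w_{\nu} P_{\nu})$.

Define polynomials $S_k \in \F_p [t]$ by $S_0 = 0$, $S_1 = 1$ and $S_{k+1} = t S_k - S_{k-1}$. The line $A (t)^k \Gamma (\infty)$ is spanned by $(S_{k+1} (t) , S_k (t))$. So the running time of $\Pi$ at $U (t , \Gamma (\infty))$ is
\[
\inf \, \{ k \ge 1 \mid S_k (t) = 0 \} - 1 \; .
\]
For $k \ge 1$ the polynomial $S_k$ is monic of degree $k-1$. Hence the running time is infinite if $t$ is transcendental. If $t$ is algebraic, then $A (t)$ is an invertible matrix over a finite field. It has finite order, and so the running time is finite. By Theorem \ref{t:run} this proves i).

For $t = \zeta + \zeta^{-1}$ we have $S_k (t) = (\zeta^k - \zeta^{-k}) / (\zeta - \zeta^{-1})$. Thus the running time is $\ord (\zeta^2) - 1$, and ii) follows from Theorem \ref{t:run} with $c = d \ell$.
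\end{proof}

\begin{rem}
Since semistability is an open condition, all but finitely many $\Eh_t$ are semistable. If $\zeta$ generates $\F^*_{p^s}$, then $t \in \F_{p^s}$, and $e (\Eh_t)$ has the order of magnitude $p^s$. Thus on a fixed curve and in rank two, the number of Frobenius pullbacks needed to destabilize a bundle can grow exponentially with the degree of its field of definition. In Theorem \ref{t:four} it grows at most linearly.
\end{rem}

We now take $m = 2$. Let $A_1 , \ldots , A_4$ be the four $2 \times 2$ matrices with one entry $1$ and three entries $0$, and put $\Gamma' (A) = \{ (z , Az) \mid z \in K^2 \}$. Let $n = 10 + r$. For $u \in K^r$ let $U (u)$ be the configuration with the entries
\[
\Gamma (\infty) , \; \Gamma (0) , \; \Gamma (A_1) , \ldots , \Gamma (A_4) , \; \Gamma' (A_1) , \ldots , \Gamma' (A_4) , \; \Gamma (u_1) , \ldots , \Gamma (u_r) \; .
\]

\begin{lemma} \label{t:registers}
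Let $1 \le \nu \le r$. Each of the following partially defined maps on the configurations $U (u)$ is given by a program.\\
a) The identity, defined exactly where $u_{\nu} \neq 0$.\\
b) The everywhere defined map which replaces $u_{\nu}$ by $u_{\nu} + h$, where $h$ is a given polynomial over $\F_p$ in the $u_{\mu}$ with $\mu \neq \nu$.\\
c) The everywhere defined map which replaces $u_{\nu}$ by $0$.
\end{lemma}

\begin{proof}
a) The space $\Gamma (u_{\nu})$ is a complement of $\Gamma (0)$ if and only if $u_{\nu} \neq 0$. So we can use Lemma \ref{t:shear}, i).\\[0.2cm]
b) For every $2 \times 2$ matrix $A$ we have
\[
\tau (\Gamma (\infty) ; \Gamma (0) , \Gamma (A)) = \begin{pmatrix} 1 & A \\ 0 & 1 \end{pmatrix} \; , \quad
\tau (\Gamma (0) ; \Gamma (\infty) , \Gamma' (A)) = \begin{pmatrix} 1 & 0 \\ A & 1 \end{pmatrix} \; .
\]
Let $B$ be the polynomial ring over $\F_p$ in the $u_{\mu}$ with $\mu \neq \nu$, and let $G \subset \SL_4 (B)$ be the group generated by the block matrices
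\[
\begin{pmatrix} 1 & A_i \\ 0 & 1 \end{pmatrix} \; , \quad \begin{pmatrix} 1 & 0 \\ A_i & 1 \end{pmatrix} \; , \quad \begin{pmatrix} 1 & u_{\mu} \\ 0 & 1 \end{pmatrix} \qquad (1 \le i \le 4 , \; \mu \neq \nu) \; .
\]
By Lemma \ref{t:shear}, iii), for every element of $G$ there is a program which applies it to the entry with index $10 + \nu$ and fixes all other entries. This program is defined whatever subspace stands in position $10 + \nu$.

For $a \neq b$ let $\epsilon_{ab} (h)$ be the elementary $4 \times 4$ matrix with $h$ in position $(a,b)$. For distinct $a,b,c$ we have
\begin{equation} \label{eq:steinberg}
\epsilon_{ab} (h) \epsilon_{ab} (h') = \epsilon_{ab} (h + h') \quad \mbox{and} \quad [\epsilon_{ac} (h) , \epsilon_{cb} (h')] = \epsilon_{ab} (h h') \; .
\end{equation}
The first eight generators of $G$ are the $\epsilon_{ab} (1)$ for which exactly one of $a,b$ lies in $\{ 1,2 \}$. By (\ref{eq:steinberg}), $G$ contains all $\epsilon_{ab} (1)$, and hence it contains $\SL_4 (\F_p)$. The remaining generators are the matrices $\epsilon_{13} (u_{\mu}) \epsilon_{24} (u_{\mu})$, and
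\[
[\epsilon_{13} (u_{\mu}) \epsilon_{24} (u_{\mu}) , \epsilon_{34} (1)] = \epsilon_{14} (u_{\mu}) \; .
\]
Conjugating by signed permutation matrices in $\SL_4 (\F_p)$ and taking inverses, we find all $\epsilon_{ab} (u_{\mu})$ in $G$. By (\ref{eq:steinberg}) again, $G$ contains $\epsilon_{ab} (h)$ for all $h \in B$. In particular it contains $\epsilon_{13} (h) \epsilon_{24} (h)$, which maps $\Gamma (u_{\nu})$ to $\Gamma (u_{\nu} + h)$.\\[0.2cm]
c) By Lemma \ref{t:shear}, ii) we can replace the entry $\Gamma (u_{\nu})$ by $\Gamma (\infty)$. Then we apply to this entry the block matrix $\mat{0}{-1}{1}{0} \in \SL_4 (\F_p) \subset G$, which maps $\Gamma (\infty)$ to $\Gamma (0)$.
\end{proof}

\begin{theorem} \label{t:universal}
Let $Y$ be an affine variety over $\oF_p$, let $g : Y \to Y$ be a morphism over $\oF_p$ and let $f \in \Oh (Y)$. For $a \in Y (K)$ put
\[
k (a) = \inf \, \{ k \ge 0 \mid f (g^k (a)) = 0 \} \; .
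\]
There are a curve $X$ over $\oF_p$, a vector bundle $\Eh$ of rank four on $X \times Y$ and constants $c , C > 0$ such that the following holds for every $K$ and every $a \in Y (K)$. The bundle $\Eh_a$ is strongly semistable if and only if $k (a) = \infty$. If $k (a)$ is finite, then $| e (\Eh_a) - c \, k (a) | \le C$.
\end{theorem}

\begin{proof}
Embed $Y$ in an affine space and extend $g$ and $f$ to polynomial maps. Their coefficients lie in $\F_p [\alpha]$ for some $\alpha \in \oF_p$. We treat $\alpha$ as an additional coordinate which is fixed by $g$. Then $Y$ becomes an invariant closed subvariety for a polynomial map over $\F_p$, and the assertion for $Y$ follows by restriction from the one for the ambient space. So we may assume that $Y = \A^s$ and that $g = (g_1 , \ldots , g_s)$ and $f$ have coefficients in $\F_p$.

Put $r = 2s + 1$ and write $u = (a , b , z)$ with $a , b \in K^s$ and $z \in K$. By Lemma \ref{t:registers} there is a program $\Pi$ which carries out the following steps on $U (u)$, in this order:
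\begin{enumerate}
\item Add $f (a)$ to $z$, require $z \neq 0$, and replace $z$ by $0$.
\item Add $g_i (a)$ to $b_i$ for $i = 1 , \ldots , s$. Then replace all $a_i$ by $0$.
\item Add $b_i$ to $a_i$ for $i = 1 , \ldots , s$. Then replace all $b_i$ by $0$.
\end{enumerate}
It is defined at $U (a,0,0)$ if and only if $f (a) \neq 0$, and then its value is $U (g (a) , 0 , 0)$. Hence its running time at $U (a,0,0)$ is $k (a)$. Take $X$ and $w$ as in Theorem \ref{t:run}. Then the family $\Eh_a = E (U (a,0,0) , w)$ has the required properties, with $c = d \ell$.
\end{proof}

\noindent {\bf Example} Let $g (t,z) = (t , z^2 + t)$ and $f = z$, and restrict $\Eh$ to the line $z = t$. Then $\Eh_t$ fails to be strongly semistable precisely if $0$ is a periodic point of $z \mapsto z^2 + t$.

Next let $g (s,t,z) = (s,t,tz)$ and $f = z - s$, and restrict $\Eh$ to the plane $z = 1$. Then $\Eh_{(s,t)}$ fails to be strongly semistable precisely if $s = t^k$ for some $k \ge 0$. In this case $e (\Eh_{(s,t)}) / c$ is the discrete logarithm of $s$ to the base $t$, up to a bounded error.
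\medskip

The curves constructed so far have very large genus. We can trade genus for rank by means of the following theorem of Bogomolov and Tschinkel \cite{Bo-Ts}, which we use for $p \ge 5$: If $X_0$ is a hyperelliptic curve of genus at least two over $\oF_p$ and $X$ is any curve over $\oF_p$, then some connected finite \'etale cover of $X_0$ admits a surjective morphism to $X$.

\begin{cor} \label{t:hyper}
Let $p \ge 5$ and let $X_0$ be any hyperelliptic curve of genus at least two over $\oF_p$. There is a vector bundle $\Fh$ on $X_0 \times \A^1$ such that $\Fh_t$ is strongly semistable if and only if $t$ is transcendental over $\F_p$. For $Y , g , f$ as in Theorem \ref{t:universal} there is a vector bundle $\Fh$ on $X_0 \times Y$ such that $\Fh_a$ is strongly semistable if and only if $k (a) = \infty$.
\end{cor}

\begin{proof}
Let $X$ and $\Eh$ be as in Theorem \ref{t:ranktwo} or Theorem \ref{t:universal}. Choose a connected finite \'etale cover $\pi : X' \to X_0$ and a surjection $\psi : X' \to X$. We may assume that $\pi$ is Galois. Put $\Fh = (\pi \times \id)_* (\psi \times \id)^* \Eh$. Then
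\[
\pi^* \Fh_a \simeq \bigoplus_{\sigma} (\psi \circ \sigma)^* \Eh_a \; ,
\]
where $\sigma$ runs through the Galois group, and all summands have the same slope. A surjective morphism of curves is composed of a separable morphism and a power of Frobenius. Hence a bundle is strongly semistable if and only if its pullback under such a morphism is. Therefore $\Fh_a$ is strongly semistable if and only if $\Eh_a$ is.
\end{proof}

\section{Nef line bundles and Hilbert--Kunz multiplicities}

A bundle $E$ of rank $r$ on a curve over $K$ is strongly semistable if and only if the line bundle $\Oh (r) \otimes \pi^* (\det E)^{-1}$ on its projective bundle is nef, where $\pi$ is the projection to the curve. This is Miyaoka's criterion in characteristic $p$, see \cite{Mi} and \cite{Fu-La}. The line bundle in question is the relative anticanonical bundle. Theorems \ref{t:ranktwo} and \ref{t:universal} therefore give the following result. Its first part extends Langer's example in characteristic two (\cite{La1}, Example 5.3) to all characteristics and to a fixed base curve.

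\begin{cor} \label{t:nef}
i) For every $p$ there is a smooth family over $\A^1$ of ruled surfaces over a fixed curve, defined over $\oF_p$, with a line bundle which is nef on the geometric generic fibre and on no closed fibre.\\
ii) For $Y , g , f$ as in Theorem \ref{t:universal} there is a smooth projective family of fourfolds over $Y$ with a line bundle which is nef on the fibre over $a \in Y (K)$ if and only if $f (g^k (a)) \neq 0$ for all $k \ge 0$.
\end{cor}

Let $R$ be a normal standard graded domain of dimension two over $K$, and let $D$ be the degree of $\Oh (1)$ on the curve $\mathrm{Proj} \, R$. If the ideal $I = (f_1 , f_2 , f_3)$ is primary to $R_+$, its Hilbert--Kunz multiplicity is
\[
e_{\HK} (I) = \lim_{e \to \infty} p^{-2e} \dim_K R / (f^{p^e}_1 , f^{p^e}_2 , f^{p^e}_3) \; .
\]
Assume that the $f_i$ have degree one, and let $E$ be the kernel of the surjection $(f_1 , f_2 , f_3) : \Oh^3 \to \Oh (1)$. In this case the formula of Brenner \cite{Br} and Trivedi \cite{Tr} reads
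\begin{equation} \label{eq:hk}
e_{\HK} (I) = \frac{3D}{4} + \frac{\odelta (E)^2}{D} \; .
\end{equation}

\begin{theorem} \label{t:hk}
For every $p$ there are a normal standard graded domain $R$ of dimension two over $\oF_p$, of some degree $D$, a dense open subset $T \subset \A^1$ and elements $f_1 , f_2 , f_3 \in R_1 \otimes \Oh (T)$ with the following properties. For all $t \in T (K)$ the ideal $I_t = (f_1 (t) , f_2 (t) , f_3 (t))$ of $R \otimes K$ is primary to the irrelevant ideal. We have $e_{\HK} (I_t) = 3D/4$ if $t$ is transcendental over $\F_p$, and $e_{\HK} (I_t) > 3D/4$ if $t$ is algebraic. On $T (\oF_p)$ the function $e_{\HK} (I_t)$ takes infinitely many values.
\end{theorem}

\begin{proof}
Let $X$ and $\Eh$ be as in Theorem \ref{t:ranktwo}, and let $g_X$ be the genus of $X$. After tensoring $\Eh$ with a sufficiently negative line bundle on $X$, we may assume that the dual $\Eh^{\vee}_0$ is globally generated, that $H^1 (X , \Eh^{\vee}_0) = 0$, and that $L = \det \Eh^{\vee}_0$ has degree $D \ge 2 g_X + 1$. Then $R = \bigoplus_{i \ge 0} H^0 (X , L^i)$ is normal and generated in degree one.

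A globally generated bundle of rank two on a curve over an algebraically closed field is generated by three general sections. By the vanishing of $H^1$, three such sections of $\Eh^{\vee}_0$ extend to $X \times T$ for an open neighbourhood $T$ of $0$. After shrinking $T$ they generate $\Eh^{\vee}$ there. Since $\det \Eh^{\vee}$ is the pullback of $L$, dualizing gives an exact sequence
\[
0 \longrightarrow \Eh \longrightarrow \Oh^3_{X \times T} \xrightarrow{(f_1 , f_2 , f_3)} L \boxtimes \Oh_T \longrightarrow 0 \; .
\]
Hence $I_t$ is primary to the irrelevant ideal, and (\ref{eq:hk}) applies with $E = \Eh_t$. By Theorem \ref{t:ranktwo}, i) the number $\odelta (\Eh_t)$ vanishes precisely for transcendental $t$. By part ii) of that theorem it takes arbitrarily small positive values on $T (\oF_p)$.
\end{proof}

\end{document}
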